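\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\epsilon{\varepsilon}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathbb R}
\DeclareMathOperator{\Bigcone}{Big}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Uniform bounds for Zariski chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number and the sizes of Zariski chambers have been computed for several
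families of surfaces. In this paper we give estimates that hold on all
surfaces at once. Our first result is that $n$ negative curves on a surface of
Picard number $\rho$ support at most $c^\rho n$ chambers, where $c$ is an
absolute constant. A lower bound of the same shape holds whenever the Mori cone
is polyhedral. Our second result shows that the chamber decomposition is
\emph{uniformly} locally finite, and it yields a lower bound for the size of a
typical chamber. Both rest on a bound for the number of negative definite
principal submatrices of a matrix in terms of its signature, which answers a
question of Bauer, Funke and Neumann. We also prove uniform local finiteness
for divisorial Zariski decompositions in any dimension.
\end{abstract}

\section*{Introduction}

In this note we are concerned with how complicated the decomposition of the big
cone of a surface into Zariski chambers can be. Our aim is to bound the number
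of chambers from above, and their typical size from below, in a way that does
not depend on the geometry of the surface.

Let $X$ be a smooth projective surface. Two big classes belong to the same
\emph{Zariski chamber} if the negative parts of their Zariski decompositions
have the same support. Bauer, K\"uronya and Szemberg \cite{BKS} proved that the
chambers form a locally finite decomposition of the big cone $\Bigcone(X)$ into
convex cones. By \cite{BKS} and \cite{BFN}, the number $z(X)$ of chambers
counts
\begin{itemize}
\item the supports of negative parts of big divisors,
\item the polynomial pieces of the volume function, and
\item the stable base loci of big linear series.
\end{itemize}
Bauer, Funke and Neumann \cite{BFN} computed $z(X)$ for del Pezzo surfaces, and
their algorithm was developed further in \cite{BS1}. Bauer and Schmitz
\cite{BS2} then asked how far a divisor can be moved before it leaves its
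chamber. They introduced a volume for chambers, which is finite for the nef
chamber exactly when $-K_X$ is big.

Much less has been available for arbitrary surfaces. If $X$ carries $n$
negative curves, then trivially $z(X)\le 2^n$. If the Mori cone is polyhedral
and the Picard number $\rho$ is fixed, the upper bound theorem for polytopes
\cite{McM} gives $z(X)=O(n^{\lfloor(\rho-1)/2\rfloor})$. Our first main result
says that the true growth is linear in $n$ and simply exponential in $\rho$:

\begin{introtheorem}\label{thm:number}
There is an absolute constant $c$ with the following property. Given $n$
negative curves on a smooth projective surface $X$ of Picard number $\rho$, at
most $c^\rho n$ Zariski chambers are supported by non-empty subsets of these
curves.

If $\rho\ge3$, the Mori cone of $X$ is polyhedral, and $n$ is the number of all
negative curves on $X$, then
$$
   \frac{2^{\rho-3}}{\rho-2}\cdot n\ \le\ z(X)-1\ \le\ c^\rho\cdot n .
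$$
\end{introtheorem}

The second main result is of a metric nature, and it is also of interest when
there are infinitely many chambers. Fix an ample class $H\in N^1_\R(X)$ with
$H^2=1$. As $\delta$ tends to zero, the big cone is exhausted by the subcones
$$
   \Bigcone_\delta(H)=\{D\in\Bigcone(X)\mid
   D-\delta\,(D\cdot H)\,H\text{ is pseudo-effective}\}.
$$
We measure distances with the euclidean norm given by
$\|D\|^2=2(D\cdot H)^2-D^2$, and we write $B$ for its unit ball.

\begin{introtheorem}\label{thm:size}
There is an absolute constant $c$ such that the following holds for every
smooth projective surface $X$ of Picard number $\rho\ge2$, every $H$ as above,
and $0<\delta\le\frac12$.
\begin{itemize}
\item[\rm(i)] At most $c^\rho\,\delta^{1-\rho/2}$ Zariski chambers meet
$\Bigcone_\delta(H)$.
\item[\rm(ii)] Let $\epsilon>0$. The classes in $B\cap\Bigcone_\delta(H)$ whose
$\epsilon$-neighbourhood is not contained in a single chamber make up a
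proportion of at most $c^\rho\,\delta^{1-\rho/2}\,\epsilon$ of the volume of
this set.
\end{itemize}
\end{introtheorem}

Note that neither theorem involves the canonical divisor, or the genera or
self-intersections of the curves. The exponent of $\delta$ in (i) is attained
on a rational elliptic surface (see Example~\ref{ex:delta}).

Chambers correspond to negative definite principal submatrices of the
intersection matrix of the negative curves. In \cite[Remark~1.6]{BFN} the
authors ask for a general estimate for the number of such submatrices, and they
express doubt that the signature could provide one. We show that it does, once
one uses that distinct curves intersect non-negatively:

\begin{introtheorem}\label{thm:matrix}
For every $p\ge1$ there is a constant $c(p)$ with the following property. Let
$A$ be a real symmetric $(n\times n)$-matrix with non-negative off-diagonal
entries, at most $p$ positive eigenvalues, and at most $q$ negative
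eigenvalues. Then at most $c(p)^q\,n^p$ non-empty subsets of $\{1,\dots,n\}$
define a negative definite principal submatrix of $A$.
\end{introtheorem}

The exponent $p$ is optimal (Example~\ref{ex:linear}). We prove
Theorem~\ref{thm:matrix} in Section~\ref{s:matrix} and apply it to surfaces in
Section~\ref{s:surfaces}. In Section~\ref{s:higher} we show that uniform local
finiteness persists in all dimensions, whereas the linear bound does not.

The proofs build on several known ideas. The nef cone was studied as an
acute-angled hyperbolic polyhedron by Nikulin \cite{Nik}. Chinburg and Stover
\cite{CS} used spherical codes to bound the number of negative curves of small
genus. The idea behind the linearity in $n$ is familiar from systems of balls,
where the smallest ball meets only boundedly many others (see \cite{MTTV}). On
its own, this idea leads to a constant of size $2^{O(\rho^2)}$. The new
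ingredient is Proposition~\ref{prop:remove}, which gives the simply exponential
constant and works in any signature.

We do not determine which negative curves exist on a given surface. In
particular, our results do not settle the bounded negativity conjecture or the
conjectural description of the chambers on general blow-ups of $\P^2$. The
constants are effective, but we have not tried to optimize them. All varieties
are complex, and a \emph{negative curve} is an irreducible curve of negative
self-intersection.

\section{Negative definite submatrices}\label{s:matrix}

We start with the estimates on spherical codes that will be needed. They are
of a classical type (compare \cite{DGS} and \cite{KL}), and we include the
short proofs. For $0\le s<1$, denote by $N(d,s)$ the largest number of unit
vectors in euclidean $d$-space whose pairwise scalar products are at most $s$.

\begin{lemma}\label{lem:codes}
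\begin{itemize}
\item[\rm(a)] One has $N(d,s)\le 2d\,\bigl(1+\sqrt{2/(1-s)}\bigr)^{d-1}$.
\item[\rm(b)] If $s\le\frac14$ and $4ds^2\le1$, then $N(d,s)\le 8d(1+ds)$.
\item[\rm(c)] If $0<s\le\frac1{10}$, then
$\log N(d,s)\le(300ds^2+6)\log(1/s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be such vectors, and put $t_{ij}=\langle x_i,x_j\rangle$.

(a) The open balls of radius $r=\sqrt{(1-s)/2}$ about the $x_i$ are disjoint
and lie between the spheres of radii $1-r$ and $1+r$. Hence
$$
   Nr^d\le(1+r)^d-(1-r)^d\le 2dr(1+r)^{d-1}.
$$

(b) Put $b=1/(1+ds)$. The hypotheses imply $2s\le b\le1$. The polynomial
$$
   f(t)=(t-s)(t+b)^2=t^3+(2b-s)t^2+b(b-2s)t-sb^2
$$
is non-positive for $t\le s$, so that $\sum_{i,j}f(t_{ij})\le Nf(1)\le4N$. On
the other hand, we have
$\sum_{i,j}t_{ij}^m=\|\sum_i x_i^{\otimes m}\|^2\ge0$ for all $m\ge1$. Also
$\sum_{i,j}t_{ij}^2\ge N^2/d$, because the matrix $(t_{ij})$ has trace $N$ and
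rank at most $d$. Using $2b-s\ge\frac32b$ and $dsb\le1$ we find
$$
   4N\ge N^2\Bigl(\frac{2b-s}d-sb^2\Bigr)\ge N^2\,\frac b{2d},
$$
which is the assertion.

(c) Let $m$ be the smallest odd integer with $m\ge100ds^2$. Since $m$ is odd,
the unit vectors $x_i^{\otimes m}$ have pairwise scalar products at most $s^m$.
They lie in the space of symmetric tensors, whose dimension is
$$
   d'=\binom{d+m-1}m\le\Bigl(\frac{e(d+m)}m\Bigr)^m .
$$
From $s^2(d+m)/m\le\frac1{50}$ we get $d's^{2m}\le(e/50)^m\le\frac1{16}$. So
(b) applies and gives $N\le8d'(1+d's^m)\le s^{-3m}$. It remains to note that
$m\le100ds^2+2$.
\end{proof}

For the rest of this section, let $V$ be a real vector space with a
non-degenerate symmetric bilinear form of signature $(p,q)$, where $p,q\ge1$.
We fix vectors $e_1,\dots,e_n\in V$ such that
\begin{equation}\label{eq:system}
   e_i^2=-1\qquad\text{and}\qquad e_i\cdot e_j\ge0\quad\text{for }i\ne j .
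\end{equation}
A subset $S\subset\{1,\dots,n\}$ will be called \emph{definite} if the matrix
$(e_i\cdot e_j)_{i,j\in S}$ is negative definite. Such a set has at most $q$
elements, and its subsets are again definite. Given a positive definite
subspace $W\subset V$ of dimension $p$, we define the \emph{height} of a vector
$v\in V$ with respect to $W$ by
$$
   \hgt_W(v)=\max_{0\ne w\in W}\frac{(w\cdot v)^2}{w^2}.
$$
This is the square of the orthogonal projection of $v$ to $W$.

\begin{lemma}\label{lem:height}
For $h\ge0$, the number of indices $i$ with $\hgt_W(e_i)\le h$ is at most
$$
   N\Bigl(q,\frac h{1+h}\Bigr)\le 2q\bigl(1+\sqrt{2+2h}\bigr)^{q-1}.
$$
\end{lemma}

\begin{proof}
Write $e_i=w_i+u_i$ with $w_i\in W$ and $u_i\in W^\perp$, and put $h_i=w_i^2$.
The negative of the given form is a scalar product on the $q$-dimensional space
$W^\perp$. By \eqref{eq:system} we have $\langle u_i,u_i\rangle=1+h_i$, and for
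$i\ne j$
$$
   \langle u_i,u_j\rangle=w_i\cdot w_j-e_i\cdot e_j\le\sqrt{h_ih_j}.
$$
The unit vectors $u_i/\sqrt{1+h_i}$ with $h_i\le h$ therefore have pairwise
scalar products at most $h/(1+h)$. The displayed inequality is
Lemma~\ref{lem:codes}(a).
\end{proof}

We now fix one subspace $W$ as above and attach a new one to each definite set
$S$. For $w\in W$ put
$$
   w_S=w+\frac12\sum_{i\in S}(w\cdot e_i)\,e_i ,
$$
and let $W_S=\{w_S\mid w\in W\}$. The next statement shows that many elements
of a large definite set have small height with respect to the subspace attached
to the remaining ones.

\begin{proposition}\label{prop:remove}
For every definite set $S$, the subspace $W_S$ is positive definite of
dimension $p$. If $T$ is a definite set with $k$ elements, then the following
holds.
\begin{itemize}
\item[\rm(a)] If $k>p$, then $\hgt_{W_{T\setminus\{j\}}}(e_j)\le9p$ for some
$j\in T$.
\item[\rm(b)] If $k\ge8p$, then $\hgt_{W_{T\setminus\{j\}}}(e_j)\le36p/k$ for
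at least $k/2$ indices $j\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
Write the matrix $(e_i\cdot e_j)_{i,j\in S}$ as $G_S-I$. Then $G_S$ has zero
diagonal and non-negative entries. For $x\in\R^S$ let $x^+$ be the vector with
entries $|x_i|$. As $S$ is definite, we have
$$
   |x^tG_Sx|\le (x^+)^tG_S\,x^+\le\sum_i x_i^2 .
$$
So $G_S$ has operator norm at most $1$, and in particular
$(\sum x_ie_i)^2\ge-2\sum x_i^2$. Consider on $W$ the linear forms
$a_i(w)=w\cdot e_i$ and the positive definite quadratic form
$$
   Q_S(w)=w^2+\sum_{i\in S}a_i(w)^2 .
$$
We obtain
\begin{equation}\label{eq:positive}
   w_S^2=Q_S(w)+\frac14\Bigl(\sum_{i\in S}a_i(w)e_i\Bigr)^2\ge\frac12\,Q_S(w),
\end{equation}
which proves the first claim.

Now let $T$ be definite. For $j\in T$ consider the linear form
$$
   b_j(w)=w_{T\setminus\{j\}}\cdot e_j
   =a_j(w)+\frac12\sum_{i\in T\setminus\{j\}}(e_i\cdot e_j)\,a_i(w).
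$$
The vector $(b_j(w))_{j\in T}$ is the image of $(a_j(w))_{j\in T}$ under
$I+\frac12G_T$. Hence
$$
   \sum_{j\in T}a_j(w)^2\le Q_T(w)
   \qquad\text{and}\qquad
   \sum_{j\in T}b_j(w)^2\le\frac94\,Q_T(w).
$$
Let $\alpha_j$ and $\beta_j$ be the maxima of $a_j^2/Q_T$ and $b_j^2/Q_T$ on
$W\setminus\{0\}$. Then $\beta_j\le\frac94$ for every $j$. Summing the two
inequalities over a $Q_T$-orthonormal basis of $W$ gives
\begin{equation}\label{eq:trace}
   \sum_{j\in T}\alpha_j\le p
   \qquad\text{and}\qquad
   \sum_{j\in T}\beta_j\le\frac94\,p .
\end{equation}
Furthermore $Q_{T\setminus\{j\}}=Q_T-a_j^2\ge(1-\alpha_j)Q_T$. Together with
\eqref{eq:positive} this shows that
\begin{equation}\label{eq:height}
   \hgt_{W_{T\setminus\{j\}}}(e_j)\le\frac{2\beta_j}{1-\alpha_j}
   \qquad\text{whenever }\alpha_j<1 .
\end{equation}

If $k>p$, then by \eqref{eq:trace} there is an index $j$ with
$\alpha_j\le p/(p+1)$. For this index the right-hand side of \eqref{eq:height}
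is at most $\frac92(p+1)\le9p$, which proves (a).

Suppose that $k\ge8p$. By \eqref{eq:trace}, at most $k/4$ indices satisfy
$\alpha_j>4p/k$, and at most $k/4$ indices satisfy $\beta_j>9p/k$. For all
other indices we have $\alpha_j\le\frac12$ and $\beta_j\le9p/k$, so that (b)
follows from \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We may assume that $q\ge1$. The matrix $A$ defines a non-degenerate form on
$\R^n/\ker A$, and we embed this space isometrically into a space $V$ of
signature $(p,q)$. Indices with non-negative diagonal entry do not occur in
negative definite submatrices, so we discard them. After rescaling the
remaining basis vectors by positive factors, we are in the situation
\eqref{eq:system}.

Let $z_k$ be the number of definite sets with $k$ elements. Only the range
$1\le k\le q$ is relevant. As $q\le2^q$, it is enough to show that
$z_k\le C^qn^p$ for some $C$ depending only on $p$. For $k\le p$ we have
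$z_k\le n^p$.

Let $k>p$. By Proposition~\ref{prop:remove}(a), every definite set with $k$
elements has the form $S\cup\{j\}$, where $S$ is definite with $k-1$ elements
and $\hgt_{W_S}(e_j)\le9p$. Lemma~\ref{lem:height} bounds the number of such
$j$ for given $S$, and we get
\begin{equation}\label{eq:first}
   z_k\le\bigl(2+2\sqrt{2+18p}\bigr)^q\,z_{k-1}.
\end{equation}
Put $\gamma=36p$. For $k\ge10\gamma$ we use part (b) of the proposition
instead. Each definite set with $k$ elements then arises from at least $k/2$
pairs $(S,j)$ with $\hgt_{W_S}(e_j)\le\gamma/k$. By Lemma~\ref{lem:height},
\begin{equation}\label{eq:second}
   z_k\le r_k\,z_{k-1},
   \qquad\text{where}\quad
   r_k=\max\Bigl\{1,\ \frac2k\,N\Bigl(q,\frac\gamma k\Bigr)\Bigr\}.
\end{equation}
Inequality \eqref{eq:first} is needed for fewer than $10\gamma$ values of $k$.
So it remains to show that the product of the $r_k$ over $10\gamma\le k\le q$
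is at most exponential in $q$. We split this range into two parts.

For $k\le2\gamma\sqrt q$, Lemma~\ref{lem:codes}(c) yields
$$
   \log r_k\le\Bigl(\frac{300\gamma^2q}{k^2}+6\Bigr)\log k .
$$
We have $\sum_{k\ge1}k^{-2}\log k<1$ and $\log k\le\log q\le\sqrt q$. The sum
of $\log r_k$ over these $k$ is therefore at most $(300\gamma^2+12\gamma)\,q$.

For $k>2\gamma\sqrt q$, Lemma~\ref{lem:codes}(b) applies. Since $k\le q$, it
gives
$$
   r_k\le\frac{16q}k\Bigl(1+\frac{\gamma q}k\Bigr)
   \le32\gamma\Bigl(\frac qk\Bigr)^2 .
$$
The product of the $r_k$ over these $k$ is thus at most
$(32\gamma)^q(q^q/q!)^2\le(32\gamma e^2)^q$, and the proof is complete.
\end{proof}

\section{Zariski chambers on surfaces}\label{s:surfaces}

\subsection{The number of chambers}

Let $X$ be a smooth projective surface of Picard number $\rho$. For a big and
nef class $P$, let $\Null(P)$ be the set of irreducible curves orthogonal to
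$P$. We rely on the following description of the chambers.

\begin{proposition}[{\cite[Proposition~1.1]{BFN}} and its proof]\label{prop:BFN}
A non-empty set $S$ of irreducible curves is the support of a Zariski chamber
if and only if it is finite and its intersection matrix is negative definite.
In that case there is a big and nef class $P$ with $\Null(P)=S$.
\end{proposition}

For the lower bound in Theorem~\ref{thm:number} we need to know that supports
can be enlarged.

\begin{lemma}\label{lem:enlarge}
Suppose that the Mori cone of $X$ is polyhedral. Then every non-empty negative
definite set $S$ of at most $\rho-3$ curves is contained in a larger negative
definite set.
\end{lemma}

\begin{proof}
Choose $P$ big and nef with $\Null(P)=S$. The subspace $S^\perp$ has dimension
at least three and exactly one positive direction. Let $\mathcal C$ be the
component of $\{D\in S^\perp\mid D^2>0\}$ that contains $P$. Its closure is not
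polyhedral, and it contains the polyhedral cone $\Nef(X)\cap S^\perp$. So there
are a class $D\in\mathcal C$ and an irreducible curve $C$ with $D\cdot C<0$.
Then $C\notin S$, hence $P\cdot C>0$, and some class $D'\in\mathcal C$ on the
segment from $P$ to $D$ is orthogonal to $C$.

By the index theorem, the curves in $S\cup\{C\}$ lie in a negative definite
subspace, namely $(D')^\perp$. They are also linearly independent. Indeed, a
relation can be written as $Z\equiv Z'$ with effective $\R$-divisors $Z,Z'$
that are supported on these curves and have no common component. Then
$Z^2=Z\cdot Z'\ge0$, which forces $Z\equiv Z'\equiv0$ and thus $Z=Z'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number}]
The intersection matrix of $n$ distinct curves has non-negative off-diagonal
entries. By the index theorem it has at most one positive and at most $\rho-1$
negative eigenvalues. So the upper bound follows from
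Proposition~\ref{prop:BFN} and Theorem~\ref{thm:matrix} with $p=1$.

Now let $\rho\ge3$ and let the Mori cone be polyhedral. By
Lemma~\ref{lem:enlarge}, each negative curve lies in a negative definite set of
$\rho-2$ curves, and hence in $2^{\rho-3}$ subsets of that set. If we list
these subsets for all $n$ curves, no set appears more than $\rho-2$ times. This
gives the lower bound.
\end{proof}

\subsection{The sizes of chambers}

We keep the notation $H$, $B$ and $\Bigcone_\delta(H)$ from the introduction.
The first step is to count the curves that are relevant for
$\Bigcone_\delta(H)$.

\begin{proposition}\label{prop:curves}
Let $\rho\ge2$ and $0<\delta\le\frac12$. At most
$2(\rho-1)\,3^{\rho-2}\,\delta^{1-\rho/2}$ curves occur in the negative parts
of classes in $\Bigcone_\delta(H)$.
\end{proposition}

\begin{proof}
Let $D\in\Bigcone_\delta(H)$ have Zariski decomposition $D=P+N$. Intersecting
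the pseudo-effective class $D-\delta(D\cdot H)H$ with $P$ gives
$$
   P^2=P\cdot D\ge\delta\,(D\cdot H)(P\cdot H)\ge\delta\,(P\cdot H)^2 .
$$
Let $C$ be a component of $N$, and put $v=C/\sqrt{-C^2}$. The class
$H'=H+(H\cdot v)v$ satisfies $(H')^2=1+(H\cdot v)^2$ and $P\cdot H'=P\cdot H$.
By the index theorem,
$$
   1+(H\cdot v)^2\le\frac{(P\cdot H)^2}{P^2}\le\frac1\delta .
$$
In other words, $v$ has height at most $1/\delta-1$ with respect to the line
$\R H$. Any finite set of such vectors $v$ satisfies \eqref{eq:system}. By
Lemma~\ref{lem:height} their number is at most
$2(\rho-1)(1+\sqrt{2/\delta})^{\rho-2}$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Part (i) follows by applying Theorem~\ref{thm:number} to the curves of
Proposition~\ref{prop:curves}, adding the nef chamber, and enlarging $c$.

For (ii), let $\Sigma$ be a chamber and consider the convex set
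$K=\Sigma\cap B$. If the $\epsilon$-neighbourhood of a class $D\in K$ is not
contained in $\Sigma$, then $D$ has distance at most $\epsilon$ from the
boundary of $K$. The inner parallel bodies of $K$ are convex subsets of $B$, so
their surface areas do not exceed that of $B$, which is $\rho\Vol(B)$. By the
coarea formula, the classes $D$ in question fill a volume of at most
$\epsilon\rho\Vol(B)$.

Next, $B\cap\Bigcone_\delta(H)$ contains the ball of radius $\frac18$ about
$\frac12H$. In fact, for $D$ in that ball, the class $D-\delta(D\cdot H)H$ has
$H$-coordinate at least $\frac3{16}$, while its component in $H^\perp$ has norm
at most $\frac18$. So this class lies in the positive cone. Consequently
$\Vol(B\cap\Bigcone_\delta(H))\ge8^{-\rho}\Vol(B)$. Summing over the chambers
counted in (i) and enlarging $c$ once more, we obtain (ii).
\end{proof}

\subsection{Rational elliptic surfaces}

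We now illustrate the sharpness of the bounds. Let $Y$ be the blow-up of $\P^2$
in the nine base points of a general pencil of cubics, and let $F$ be the class
of a fibre. The sections of $Y\to\P^1$ are $(-1)$-curves $C_v$. They are
indexed by the vectors $v$ of the positive definite lattice $E_8$, and
$$
   C_0\cdot C_v=\tfrac12|v|^2-1
$$
(see \cite{Sh}).

\begin{example}\label{ex:linear}
For $\rho\ge10$, blow up $\rho-10$ points of $Y$ that lie on no section. Any
$m$ sections, together with the $\rho-10$ new exceptional curves, support at
least $2^{\rho-10}m$ chambers. So the exponential factor in
Theorem~\ref{thm:number} is needed even when $n$ is arbitrarily large compared
to $\rho$.

Next, consider the block diagonal matrix made up of $p$ copies of the
intersection matrix of $m$ sections. It has size $pm$, at most $p$ positive and
at most $9p$ negative eigenvalues, and at least $m^p$ negative definite
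principal submatrices. So the exponent $p$ in Theorem~\ref{thm:matrix} cannot
be lowered.
\end{example}

\begin{example}\label{ex:delta}
For an integer $t\ge2$ the divisor $L=C_0+tF$ on $Y$ is ample, and $L^2=2t-1$.
Let $H=L/\sqrt{L^2}$ and $\delta=1/(2t+1)$. If $|v|^2\le2t$, then
$a=L\cdot C_v\le2t-1$. The divisor $D_v=L+(a+1)C_v$ has positive part $L+aC_v$
and negative part $C_v$. Moreover
$$
   \frac{D_v\cdot L}{L^2}=1+\frac{a(a+1)}{2t-1}\le\frac1\delta .
$$
Since $D_v-L$ is effective, it follows that $D_v\in\Bigcone_\delta(H)$. The
number of vectors $v$ with $|v|^2\le2t$ grows like $t^4$. As $\rho(Y)=10$, this
is the order $\delta^{1-\rho/2}$ that appears in Theorem~\ref{thm:size}(i).
\end{example}

\section{Higher-dimensional varieties}\label{s:higher}

Let $X$ be a smooth projective variety of any dimension, with Picard number
$\rho$. For a big class $D$ and a prime divisor $\Gamma$, let
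$\sigma_\Gamma(D)$ be the infimum of $\mult_\Gamma\Delta$ over all effective
$\R$-divisors $\Delta\equiv D$. The negative part of the divisorial Zariski
decomposition of $D$ is $N_\sigma(D)=\sum_\Gamma\sigma_\Gamma(D)\,\Gamma$. It
has at most $\rho$ components (see \cite[Sect.~III.1]{Nak} or
\cite[Sect.~3]{Bou}). As before, we group big classes into chambers according
to the support of the negative part. We write $D\le D'$ if $D'-D$ is
pseudo-effective.

\begin{theorem}\label{thm:higher}
Let $H$ be a big class and $T\ge1$. At most $(2T+3)^\rho$ prime divisors occur
in the negative parts of the classes $D$ with $H\le D\le TH$. In particular,
these classes lie in at most $(2T+4)^{\rho^2}$ chambers.
\end{theorem}

The proof uses a standard property of $\sigma_\Gamma$ (compare
\cite[Sect.~III.1]{Nak}).

\begin{lemma}\label{lem:sigma}
If $D$ is big and $\sigma_\Gamma(D)>0$, then $\sigma_\Gamma(D+t\Gamma)\ge t$
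for all $t>0$.
\end{lemma}

\begin{proof}
Otherwise there is an effective $\Delta\equiv D+t\Gamma$ such that $\Gamma$ has
negative coefficient in $\Delta-t\Gamma$. Choose an effective
$\Delta_0\equiv D$. The coefficient of $\Gamma$ in $\Delta_0$ is positive, so
some convex combination of $\Delta-t\Gamma$ and $\Delta_0$ is effective and
does not contain $\Gamma$. This contradicts $\sigma_\Gamma(D)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The pseudo-effective cone is closed, contains no line, and has $H$ in its
interior. Therefore
$$
   |x|=\min\{t\ge0\mid -tH\le x\le tH\}
$$
is a norm on $N^1_\R(X)$. Let $\Gamma$ be a component of $N_\sigma(D)$, where
$H\le D\le TH$, and let $\Gamma'$ be any other prime divisor. Put
$E=\Gamma/|\Gamma|$ and $E'=\Gamma'/|\Gamma'|$. We claim that
$$
   |E-E'|\ge\frac1{1+T}.
$$
Let $\eta>|E-E'|$. The class $x=E-E'+\eta D$ is big and satisfies
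$x\le\eta(1+T)H$. Choose an effective $\Delta\equiv x$. Then
$\Delta+E'\equiv\eta D+E$. Since $E'$ does not contain $\Gamma$,
Lemma~\ref{lem:sigma} shows that $\Delta-E$ is effective. Thus
$0\le E\le x\le\eta(1+T)H$, and so $1=|E|\le\eta(1+T)$. This proves the claim.

The open balls of radius $r=1/(2+2T)$ about the classes $E$ are therefore
disjoint, and they lie in the ball of radius $1+r$ about the origin. Comparing
volumes, we see that there are at most $(1+1/r)^\rho=(2T+3)^\rho$ of them. The
last statement follows because each support consists of at most $\rho$ of these
divisors.
\end{proof}

\begin{example}
Theorem~\ref{thm:number} does not extend to arbitrary varieties. Let $Y$ be the
rational elliptic surface from above, and let $\pi_1,\pi_2$ be the projections
of $Y\times Y$. For big classes $D,D'$ on $Y$, restriction to general fibres
shows that
$$
   N_\sigma(\pi_1^*D+\pi_2^*D')=\pi_1^*N_\sigma(D)+\pi_2^*N_\sigma(D').
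$$
So the $2m$ pull-backs of $m$ sections support at least $m^2$ chambers on this
fixed fourfold.
\end{example}

\begin{remark}
The linear bound does hold on projective hyperk\"ahler manifolds, whose
chambers were studied by Denisi \cite{Den}. There the Beauville--Bogomolov form
has signature $(1,\rho-1)$ on $N^1_\R(X)$. By \cite[Sect.~4]{Bou}, it is
non-negative on pairs of distinct prime divisors and negative definite on the
components of any negative part. Hence, by Theorem~\ref{thm:matrix}, the
non-empty subsets of any $n$ prime divisors support at most $c^\rho n$
chambers, with $c$ independent of the dimension.
\end{remark}

\end{document}
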